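\documentclass[12pt,reqno]{amsart}
\usepackage[textheight=21.8cm,textwidth=15.2cm,centering]{geometry}
\usepackage{amssymb,dsfont,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Nonlocal calibrations for rough foliations]
{Nonlocal calibrations for rough foliations and the minimality of the Simons cone for all radial kernels}
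\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cabr\'e states that a set minimizes the $K$-nonlocal perimeter if it is a leaf of a foliation by sub and super solutions whose truncated curvatures converge in $L^1$. We remove the convergence hypothesis for every kernel for which balls have bounded curvature. It suffices that the foliation be continuous outside a closed set of finite $\mathcal H^{n-1}$ measure, and that the curvature inequalities hold in the viscosity sense.

We also allow the foliation to depend on the range of the interaction. With this we prove that, in every even dimension $n\geq16$, the Simons cone is the unique minimizer for its exterior datum for every nontrivial radial kernel. No monotonicity, homogeneity, or regularity of the kernel is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a measurable function in $\R^n$ such that
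\begin{equation}\label{kernel}
K\geq0,\qquad K(-z)=K(z),\qquad \int_{\R^n}\min(1,|z|)K(z)\,dz<\infty .
\end{equation}
All sets in this paper are measurable. We write
$$
\Lc(A,B):=\int_A\int_BK(x-y)\,dy\,dx,\qquad \Pc(A):=\Lc(A,A^c).
$$
For a bounded open set $\Omega$, put $Q_\Omega:=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$. The \emph{$K$-nonlocal perimeter} of $E$ inside $\Omega$ is
$$
\Pc_\Omega(E):=\frac12\int_{Q_\Omega}|\one_E(x)-\one_E(y)|\,K(x-y)\,dx\,dy .
$$
The power kernel $|z|^{-n-\alpha}$, $0<\alpha<1$, gives the fractional perimeter of Caffarelli, Roquejoffre, and Savin \cite{CRS}. A \emph{competitor} for $E$ is a set $F$ with $F\setminus\Omega=E\setminus\Omega$, and $E$ is a \emph{minimizer} in $\Omega$ if no competitor has smaller perimeter.

A foliation is described by the level sets of a function $\phi$. Their nonlocal mean curvature is the limit as $\eps\downarrow0$, when it exists, of
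$$
H_\eps[\phi](x):=\int_{\R^n}\sign(\phi(x)-\phi(y))\,K_\eps(x-y)\,dy,
\qquad K_\eps:=\one_{\R^n\setminus B_\eps}K,
$$
where $\sign0=0$. The main result of Cabr\'e \cite[Theorem 2.4]{C} says that, if $\Pc(\Omega)<\infty$, then $E=\{\phi>0\}$ is a minimizer in $\Omega$ provided that
\begin{equation}\label{L1}
H_\eps[\phi]\ \text{ converges a.e.\ and in } L^1(\Omega)\text{ as }\eps\downarrow0
\end{equation}
and that the limit is nonpositive in $\Omega\cap E$ and nonnegative in $\Omega\setminus E$. The proof uses the calibration
\begin{equation}\label{cal}
\Cc_\Omega(F):=\frac12\int_{Q_\Omega}\sign(\phi(x)-\phi(y))\,(\one_F(x)-\one_F(y))\,K(x-y)\,dx\,dy .
\end{equation}
Independently, Pagliari \cite{Pag} introduced calibrations given by general antisymmetric fields. Cabr\'e, Erneta, and Felipe-Navarro \cite{CEF1,CEF2} later treated other nonlocal functionals.

Condition \eqref{L1} is a regularity assumption on the leaves. It is retained in \cite{NP}, and in \cite{DW,Pal} it is verified through uniform second order bounds on the leaves. In Section~2 we show that it can be replaced by the continuity of $\phi$, when the level sets have measure zero and balls have bounded $K$-curvature. The sign of the curvature is then needed only at points where a leaf is touched by a ball, with no uniformity in the point. Moreover, $\phi$ may jump across hypersurfaces, and no condition is imposed on them. This has no analogue for the classical perimeter. An example shows that these hypersurfaces cannot be replaced by arbitrary closed sets of measure zero.

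The closest result that we know is due to Cozzi and Lombardini \cite{CL}, who proved for the power kernel that graphs solving the equation in the viscosity sense are minimizers. Our theorem covers general foliations and kernels. As in \cite{CL}, and in the work of Ishii \cite{I} on local equations, we regularize by sup-convolution. See Chambolle, Morini, and Ponsiglione \cite{CMP} for the viscosity theory of nonlocal curvatures. We use no existence or regularity theory for minimizers.

Our second subject is a problem raised in \cite{C}: to calibrate the Simons cone
$$
\mathcal S_m:=\{(X',X'')\in\R^m\times\R^m:|X'|>|X''|\}.
$$
It minimizes the classical perimeter when $2m\geq8$, by Bombieri, De Giorgi, and Giusti \cite{BDG}. For the power kernel, its stability was studied in \cite{DDW} and proved for $2m\geq14$ in \cite{FS}. Its minimality in $\R^8$ has recently been established by Novaga and Paolini \cite{NP} for $\alpha$ close to $1$, and by del Pino and Wei \cite{DW} for every $\alpha\in(0,1)$. Palatucci \cite{Pal} has found a singular minimizing cone in $\R^7$ for small $\alpha$. The last three papers apply the calibration of \cite{C} to quartic foliations modeled on the classical one of \cite{DP}, and their theorems concern the power kernel.

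We prove that for $2m\geq16$ the Simons cone is a minimizer for \emph{every} radial kernel satisfying \eqref{kernel}. The kernel may be, for instance, a power, a Gaussian, or the characteristic function of a ball or of a thin annulus. To our knowledge, no singular minimizing cone was known for general kernels in any dimension. In Section~3 we reduce the problem to a median inequality on unit spheres, by using a different foliation for each value of $|x-y|$. Section~4 proves this inequality. Decomposing the kernel into simpler ones is also the starting point of the estimates in \cite{NP,DW}, where the pieces are Gaussians or balls and the foliation is fixed.

We do not reach the optimal dimension. The statement for all radial kernels is false when $2m\leq6$, by the instability results of \cite{DDW}. We leave it open for $8\leq2m\leq14$. In particular, our theorem does not contain that of \cite{DW}.

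\section{The calibration for rough foliations. Minimality}

We first describe the sets on which nothing will be required of the foliation.

\begin{definition}\label{def:negl}
A compact set is \emph{negligible} if it is contained in open sets $U_j$ with $|U_j|+\Pc(U_j)\to0$.
\end{definition}

\begin{remark}\label{rk:negl}
Every compact set of finite $\mathcal H^{n-1}$ measure is negligible. Indeed,
$$
\Pc(B_r)\leq Cr^{n-1}\int_{\R^n}\min(r,|z|)K(z)\,dz=o(r^{n-1})\quad\text{as } r\downarrow0.
$$
The set can be covered by finitely many balls with arbitrarily small radii $r_i$ and $\sum r_i^{n-1}\leq C$, and $\Pc$ is subadditive. In the same way, if $K(z)\leq C|z|^{-n-\alpha}$ with $0<\alpha<1$, compact sets of zero $\mathcal H^{n-\alpha}$ measure are negligible.
\end{remark}

In the viscosity setting we assume that balls have bounded $K$-nonlocal mean curvature, that is,
\begin{equation}\label{balls}
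\sup_{|e|=1}\int_{\{2\delta|z\cdot e|\leq|z|^2\}}K(z)\,dz<\infty\qquad\text{for every }\delta>0 .
\end{equation}
The domain of integration occupies a fraction at most $C\min(1,r/\delta)$ of $\partial B_r$. Thus \eqref{balls} holds whenever $K$ is bounded above by a radial kernel satisfying \eqref{kernel}.

We say that $H[\phi](x)\leq\ell$ \emph{in the viscosity sense} if the following implication holds:
$$
x\in\partial B\ \text{ for some open ball } B\subset\{\phi\leq\phi(x)\}
\quad\Longrightarrow\quad
\liminf_{\eps\downarrow0}H_\eps[\phi](x)\leq\ell .
$$
Likewise, $H[\phi](x)\geq\ell$ in the viscosity sense means that $H[-\phi](x)\leq-\ell$ in this sense.

\begin{definition}\label{def:fol}
Let $\phi:\R^n\to\R$ be measurable, $E=\{\phi>0\}$, and $0\leq g\in L^1(\Omega)$. We call $\phi$ a \emph{foliation of $\Omega$ adapted to $E$, with margin $g$}, if one of the following two conditions holds.
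\begin{itemize}
\item[(W)] As $\eps\downarrow0$,
$$\int_{\Omega\cap E}(g+H_\eps[\phi])^+\,dx+\int_{\Omega\setminus E}(g-H_\eps[\phi])^+\,dx\to0.$$
\item[(V)] $K$ satisfies \eqref{balls}, and $|\{\phi=t\}\cap\Omega|=0$ for all $t$. There is a closed set $\Sigma\supset\partial\Omega$ of measure zero, with $\Sigma\cap\overline\Omega$ negligible, such that $\phi$ is continuous in $\R^n\setminus\Sigma$, $g$ is continuous in $\Omega\setminus\Sigma$, and, in the viscosity sense,
$$
H[\phi]\leq-g\ \text{ in }\{\phi>0\}\cap\Omega\setminus\Sigma,\qquad
H[\phi]\geq g\ \text{ in }\{\phi<0\}\cap\Omega\setminus\Sigma .
$$
\end{itemize}
\end{definition}

The choice $g=0$ is allowed. The hypotheses of \cite{C} imply (W), with $g=|\lim_\eps H_\eps[\phi]|$. Case (W) needs no new idea, and we include it so that the next theorem contains \cite[Theorem 2.4]{C}. The new case is (V).

\begin{theorem}\label{thm:main}
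Let $K$ satisfy \eqref{kernel}, let $\Omega$ be a bounded open set with $\Pc(\Omega)<\infty$, and let $\phi$ be a foliation of $\Omega$ adapted to $E$, with margin $g$.

{\rm (a)} We have $\Pc_\Omega(E)\leq2\Pc(\Omega)$, and every competitor $F$ satisfies
$$
\Pc_\Omega(F)\geq\Pc_\Omega(E)+\int_{E\triangle F}g\,dx .
$$
In particular, $E$ is a minimizer in $\Omega$.

{\rm (b)} $E$ is the unique minimizer, up to null sets, if $g>0$ a.e. The same holds if $K>0$ a.e., $|\{\phi=0\}\cap\Omega|=0$, and both $\{0<\phi<t\}\setminus\Omega$ and $\{-t<\phi\leq0\}\setminus\Omega$ have positive measure for every $t>0$.

{\rm (c)} Suppose that the leaves are solutions. In case {\rm (W)} this means that $H_\eps[\phi]\to0$ in $L^1(\Omega)$. In case {\rm (V)} it means that $H[\phi]\leq0$ and $H[\phi]\geq0$ in the viscosity sense throughout $\Omega\setminus\Sigma$. Then $\Cc_\Omega$ is a null-Lagrangian: $\Cc_\Omega(F)=\Cc_\Omega(E)$ for all competitors with $\Pc_\Omega(F)<\infty$.
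\end{theorem}

For a bounded set $A$, the interactions within $A\times A$ cancel by antisymmetry. Hence
\begin{equation}\label{div}
\int_AH_\eps[\phi]\,dx=\int_A\int_{A^c}\sign(\phi(x)-\phi(y))K_\eps(x-y)\,dy\,dx .
\end{equation}
If $\Pc(A)<\infty$, this converges as $\eps\downarrow0$ to the flux
$$
\Phi_\phi(A):=\frac12\int_{\R^n\times\R^n}\sign(\phi(x)-\phi(y))(\one_A(x)-\one_A(y))K(x-y)\,dx\,dy .
$$
The flux is linear in $\one_A$, and $|\Phi_\phi(A)|\leq\Pc(A)$. The key step is to bound it using only the viscosity inequality.

\begin{proposition}\label{prop:flux}
Let $K$, $\Omega$, $\Sigma$, $\phi$, and $g$ be as in case {\rm (V)} of Theorem~\ref{thm:main}, with the two curvature inequalities replaced by the following one: for some $t_0\in[-\infty,\infty)$,
$$
H[\phi]\leq-g\quad\text{in the viscosity sense in }\{\phi>t_0\}\cap\Omega\setminus\Sigma .
$$
Then
\begin{equation}\label{finite}
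\Lc(\Omega\cap\{\phi>t_0\},\,\Omega\cap\{\phi\leq t_0\})\leq\Pc(\Omega)
\end{equation}
and
\begin{equation}\label{flux}
\Phi_\phi(A)\leq-\int_Ag\,dx\quad\text{for all } A\subset\Omega\cap\{\phi>t_0\}\text{ with }\Pc(A)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take open sets $U_j\supset\Sigma\cap\overline\Omega$ as in Definition~\ref{def:negl}. The set $V_j:=\Omega\setminus U_j$ is compact, and $\Pc(V_j)\leq\Pc(\Omega)+\Pc(U_j)$. Fix $j$ and $0<\delta<\operatorname{dist}(V_j,\Sigma)$, and define
$$
\phi^\delta(x):=\sup_{B_\delta(x)}\phi\quad(x\in\R^n),\qquad
g_\delta(x):=\min_{\overline B_\delta(x)}g\quad(x\in V_j).
$$
The function $\phi^\delta$ is lower semicontinuous, with values in $(-\infty,\infty]$. It is finite on $V_j$, and it tends to $\phi$ outside $\Sigma$ as $\delta\downarrow0$. Put $A^\delta:=V_j\cap\{\phi^\delta>t_0\}$.

\smallskip
\emph{Step 1: a bound for $H_\eps[\phi^\delta]$.}
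Let $x\in A^\delta$. Choose $x^*\in\overline B_\delta(x)\subset\Omega\setminus\Sigma$ with $\phi(x^*)=\phi^\delta(x)$, and write $x^*-x=re$ with $|e|=1$ and $0\leq r\leq\delta$. If $x^*+z\notin\Sigma$, then $\phi^\delta(x+z)\geq\phi(x^*+z)$ by continuity. Therefore
\begin{equation}\label{transl}
H_\eps[\phi^\delta](x)\leq H_\eps[\phi](x^*).
\end{equation}
Since $\overline B_\delta(x)\subset\{\phi\leq\phi(x^*)\}$, the viscosity inequality applies at $x^*$. It gives $\liminf_{\eps'\downarrow0}H_{\eps'}[\phi](x^*)\leq-g_\delta(x)$.

Let $f(z):=\sign(\phi(x^*)-\phi(x^*+z))$. As level sets are null, $f(z)=1$ for a.e.\ $z$ with $x^*+z\in B_\delta(x)$. Thus $f(z)+f(-z)\geq0$ a.e., unless both points $x^*\pm z$ lie outside $B_\delta(x)$. In that case, if $|z|\leq\delta/2$,
$$
|z|^2\geq\delta^2-r^2+2r|z\cdot e|\geq2(\delta-r)|z\cdot e|+2r|z\cdot e|=2\delta|z\cdot e| .
$$
Consequently, for $\eps'<\eps<\delta/2$,
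$$
H_\eps[\phi](x^*)\leq H_{\eps'}[\phi](x^*)+\int_{B_\eps\cap\{2\delta|z\cdot e|\leq|z|^2\}}K(z)\,dz .
$$
Taking the lower limit in $\eps'$ and using \eqref{transl}, we find
$$
H_\eps[\phi^\delta](x)\leq-g_\delta(x)+\int_{B_\eps\cap\{2\delta|z\cdot e|\leq|z|^2\}}K(z)\,dz .
$$
By \eqref{balls}, the last integral is bounded independently of $x$ and $\eps$, and it tends to zero with $\eps$ for each $x$. As in \cite[Section 3]{C}, this one-sided bound allows us to use Fatou's lemma:
\begin{equation}\label{fatou}
\limsup_{\eps\downarrow0}\int_AH_\eps[\phi^\delta]\,dx\leq-\int_Ag_\delta\,dx\qquad\text{for all } A\subset A^\delta .
\end{equation}

\emph{Step 2: proof of \eqref{finite}.}
Apply \eqref{div} to $\phi^\delta$ and $A^\delta$. The sign equals $1$ on $A^\delta\times(V_j\setminus A^\delta)$, and $A^\delta\times V_j^c$ contributes at least $-\Pc(V_j)$. By \eqref{fatou} and monotone convergence,
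$$
\Lc(A^\delta,V_j\setminus A^\delta)\leq\Pc(V_j)\leq\Pc(\Omega)+\Pc(U_j).
$$
We let $\delta\downarrow0$ and then $j\to\infty$. Since $|\{\phi=t_0\}\cap\Omega|=0$, Fatou's lemma gives \eqref{finite}.

\smallskip
\emph{Step 3: proof of \eqref{flux}.}
The set $A_j:=A\setminus U_j$ is contained in $A^\delta$, and $\Pc(A_j)<\infty$. Hence \eqref{fatou} reads $\Phi_{\phi^\delta}(A_j)\leq-\int_{A_j}g_\delta$. We have $\phi(x)\neq\phi(y)$ for a.e.\ $(x,y)\in\Omega\times\R^n$. Thus dominated convergence, as $\delta\downarrow0$, yields $\Phi_\phi(A_j)\leq-\int_{A_j}g$. Finally,
$$
|\Phi_\phi(A)-\Phi_\phi(A_j)|\leq\Pc(A\cap U_j)\leq\Pc(U_j)+\Lc(A\cap U_j,A^c)\to0,
$$
because $\Lc(A,A^c)<\infty$ and $|U_j|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We have $\Lc(\Omega\cap E,\Omega\setminus E)\leq\Pc(\Omega)$ and, whenever $\Pc(A)<\infty$,
\begin{equation}\label{both}
\Phi_\phi(A)\leq-\int_Ag\ \text{ if } A\subset\Omega\cap E,\qquad
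\Phi_\phi(A)\geq\int_Ag\ \text{ if } A\subset\Omega\setminus E .
\end{equation}
In case (V), these three facts are Proposition~\ref{prop:flux} for $\phi$ and $-\phi$, with $t_0=0$. In case (W), they follow by letting $\eps\downarrow0$ in \eqref{div}, taking $A=\Omega\cap E$ for the first one. The first fact gives $\Pc_\Omega(E)\leq2\Pc(\Omega)$.

The rest of the proof follows \cite{C}. Let $F$ be a competitor with $\Pc_\Omega(F)<\infty$. Both $\Pc(F\setminus E)$ and $\Pc(E\setminus F)$ are at most $\Pc_\Omega(E)+\Pc_\Omega(F)$, and
\begin{equation}\label{diff}
\Cc_\Omega(F)-\Cc_\Omega(E)=\Phi_\phi(F\setminus E)-\Phi_\phi(E\setminus F).
\end{equation}
By \eqref{cal}, $\Pc_\Omega(F)\geq\Cc_\Omega(F)$ and $\Pc_\Omega(E)=\Cc_\Omega(E)$. Now (a) follows from \eqref{both}.

(b) The case $g>0$ is clear from (a). In the other case, a minimizer $F$ must satisfy $\Pc_\Omega(F)=\Cc_\Omega(F)$. Hence $\phi(x)>\phi(y)$ for a.e.\ $(x,y)\in(F\times F^c)\cap Q_\Omega$. Taking $x\in\{0<\phi<t\}\setminus\Omega$ and letting $t\downarrow0$, we get $\phi\leq0$ a.e.\ in $\Omega\setminus F$. Taking $y\in\{-t<\phi\leq0\}\setminus\Omega$, we get $\phi\geq0$ a.e.\ in $\Omega\cap F$. Thus $|E\triangle F|=0$.

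(c) Both fluxes in \eqref{diff} vanish. In case (W) this follows from \eqref{div}. In case (V), apply Proposition~\ref{prop:flux} to $\phi$ and $-\phi$, with $t_0=-\infty$ and $g=0$.
\end{proof}

For kernels satisfying \eqref{balls}, we can now dispense with the uniform convergence of the principal value assumed in \cite[Corollary 2.5]{C}.

\begin{corollary}
Let $n\geq2$, let $K$ satisfy \eqref{kernel} and \eqref{balls}, and let $u:\R^{n-1}\to\R$ be continuous. Set $\phi(x)=u(x')-x_n$. Assume that $H[\phi]\leq0$ and $H[\phi]\geq0$, in the viscosity sense, at each point of the graph of $u$ over an open set $\Omega'$. Then $\{x_n<u(x')\}$ is a minimizer in every bounded Lipschitz domain $\Omega\subset\Omega'\times\R$. It is the unique one if $K>0$ a.e.
\end{corollary}

\begin{proof}
By vertical translation, the viscosity inequalities hold in all of $\Omega'\times\R$. Apply Theorem~\ref{thm:main} with $\Sigma=\partial\Omega$ and $g=0$.
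\end{proof}

\begin{remark}
The negligibility of $\Sigma\cap\overline\Omega$ cannot be dropped from (V), and \eqref{L1} cannot be weakened to a.e.\ convergence in the theorem of \cite{C}. To see this, let $n=1$, $K(z)=|z|^{-1-\alpha}$, and $E=\Omega=(0,1)$. Then $E$ is not a minimizer, since the empty set is a competitor.

Let $\Sigma\subset[0,1]$ be the Cantor set obtained by removing, at each step, the middle fraction $\vartheta<1/3$ of every interval. Put $\phi(x)=j+x$ on the gaps of step $j\geq1$, $\phi=1$ on $\Sigma\cap\Omega$, and $\phi=-1$ outside $\Omega$. Let $x$ lie in the gap removed from an interval of length $\ell$, and set $\ell'=(1-\vartheta)\ell/2$. Then $\phi(x+z)>\phi(x)$ for a.e.\ $z\in(-\ell',-\vartheta\ell)\cup(0,\ell')$. For small $\eps$, the value $H_\eps[\phi](x)$ does not depend on $\eps$, and
$$
H_\eps[\phi](x)\leq\frac2\alpha\big(2(\ell')^{-\alpha}-(\vartheta\ell)^{-\alpha}\big).
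$$
If $\vartheta$ is small, this is negative at every point of $\Omega\setminus\Sigma$.
\end{remark}

\section{Foliations that depend on the range of the interaction}

In \eqref{cal}, one function $\phi$ orders all pairs of points. For a cone we may instead use, for pairs at distance $r$, the dilation by $r$ of a fixed foliation. It then suffices to examine spheres of radius one.

Given a Borel function $\phi$ in $\R^d$, $d\geq2$, we set
$$
M[\phi](X):=\Ex\,\sign\big(\phi(X+Z)-\phi(X)\big),
$$
where $\Ex$ is the mean over $Z$ in the unit sphere $S^{d-1}$. For $x\in\R^n$, $n\geq d$, we denote by $\bar x$ its first $d$ coordinates.

\begin{theorem}\label{thm:range}
Assume that $\Gamma=\{\phi>0\}\subset\R^d$ is a cone, that $M[\phi]\geq0$ in $\Gamma$, and that $M[\phi]\leq0$ in $\Gamma^c$. Let $E=\Gamma\times\R^{n-d}$, and let $K$ be a radial kernel in $\R^n$ satisfying \eqref{kernel}. Then, for every bounded open set $\Omega$ and every competitor $F$,
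$$
\Pc_\Omega(F)\geq\Pc_\Omega(E)+\int_{E\triangle F}\int_{\R^n}\big|M[\phi](\bar x/|\bar z|)\big|\,K(z)\,dz\,dx .
$$
\end{theorem}

\begin{proof}
For $r=|\bar x-\bar y|>0$, define $\zeta(x,y):=\sign(\phi(\bar x/r)-\phi(\bar y/r))$. This field is antisymmetric and, since $\Gamma$ is a cone, it equals $1$ on $E\times E^c$; compare with \cite{Pag}. Let $\Pc^\eps_\Omega$ be the perimeter for the integrable kernel $K_\eps$, and let $f=\one_F-\one_E$. Then
\begin{align*}
\Pc_\Omega^\eps(F)-\Pc_\Omega^\eps(E)&\geq\frac12\int_{Q_\Omega}\zeta(x,y)(f(x)-f(y))K_\eps(x-y)\,dx\,dy\\
&=\int_\Omega f(x)\int_{\R^n}\zeta(x,x+z)K_\eps(z)\,dz\,dx\\
&=-\int_\Omega f(x)\int_{\R^n}M[\phi](\bar x/|\bar z|)K_\eps(z)\,dz\,dx .
\end{align*}
In the last step we have averaged over rotations of $\bar z$. By hypothesis, the last integrand, with its sign, equals $\one_{E\triangle F}(x)\,|M[\phi](\bar x/|\bar z|)|\,K_\eps(z)$. We move $\Pc^\eps_\Omega(E)$ to the right-hand side and conclude by monotone convergence.
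\end{proof}

\section{The Simons cone is a minimizer for every radial kernel}

\begin{theorem}\label{thm:simons}
Let $m\geq8$, $n\geq2m$, and $E=\mathcal S_m\times\R^{n-2m}$. Let $K$ be a radial kernel in $\R^n$ satisfying \eqref{kernel} and not a.e.\ zero. Then, in every bounded open set $\Omega$, the set $E$ has finite $K$-nonlocal perimeter and is, up to null sets, the unique minimizer for its exterior datum.
\end{theorem}

Thus every nontrivial radial nonlocal perimeter has a singular minimizing cone in each dimension $n\geq16$.

Let us define the foliation. For $X=(X',X'')\in\R^m\times\R^m$, write
$$
Q(X):=|X'|^2-|X''|^2,\qquad N(X):=|X|^2 .
$$
For $\lambda\in\R$, let $S_\lambda:=\max\{2,\,2\sqrt{|\lambda|/3}\}$. For each $N\geq0$, the map $\lambda\mapsto\lambda/(N+S_\lambda)$ is an odd increasing bijection of $\R$. We define $\phi$ by
\begin{equation}\label{phi}
\phi(X)=\lambda\quad\Longleftrightarrow\quad Q(X)=\frac{\lambda}{N(X)+S_\lambda}.
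\end{equation}
Then $\phi$ is continuous and has the sign of $Q$. Without the term $S_\lambda$, it would be the quartic $|X'|^4-|X''|^4$ of \cite{DP,NP,DW}.

\begin{proposition}\label{prop:median}
If $m\geq8$, then $M[\phi]>0$ in $\mathcal S_m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:simons}]
The set $E$ has locally finite classical perimeter. Hence $|\Omega\cap(E\triangle(E+z))|\leq C\min(1,|z|)$, and $\Pc_\Omega(E)<\infty$. The function $M[\phi]$ depends only on $(|X'|,|X''|)$ and changes sign when these two numbers are exchanged. By Proposition~\ref{prop:median}, it has the sign of $Q$ everywhere. We apply Theorem~\ref{thm:range}, in which the inner integral is positive for a.e.\ $x$.
\end{proof}

To prove Proposition~\ref{prop:median}, we will place a quadric inside each superlevel set of $\phi$ and cut the unit sphere into parallel slices. The first lemma compares different slices.

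Let $(\omega,z',z'')$ be uniformly distributed on the unit sphere of $\R\times\R^{m-1}\times\R^{m-1}$, and put $W_0=|z'|^2-|z''|^2$. For $a\geq0$ and $y\in\R$, define
$$
G(a,y):=\Ex\,\sign(y+2a\omega+W_0).
$$

\begin{lemma}\label{lem:G}
Let $m\geq4$. The function $G(a,\cdot)$ is odd and nondecreasing, and it is positive and concave in $(0,\infty)$. For $0\leq a\leq a'$ and $y>0$,
$$
G\Big(a,\;y\exp\Big(-\int_a^{a'}\frac{dr}{\max(1,r)}\Big)\Big)\leq G(a',y)\leq G(a,y).
$$
\end{lemma}

\begin{proof}
The vector $(\omega^2,|z'|^2,|z''|^2)$ has the Dirichlet law with parameters $(\frac12,\frac{m-1}2,\frac{m-1}2)$. Hence the density of $(\omega,W_0)$ is
$$
f(\omega,w)=C(1-\omega^2+w)_+^\gamma(1-\omega^2-w)_+^\gamma,\qquad\gamma=(m-3)/2 .
$$
It is continuous, log-concave, even in each variable, and nonincreasing in $|w|$. The function $G$ is $C^1$ and odd in $y$, with
$$
\partial_yG=2\int f(\omega,y-2a\omega)\,d\omega,\qquad
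\partial_aG=-4\int\omega f(\omega,y-2a\omega)\,d\omega .
$$
By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. Thus $\partial_yG$ is even and log-concave in $y$, which proves the first assertion.

The two inequalities follow by integrating
\begin{equation}\label{transport}
0\leq-\partial_aG\leq\frac{y\,\partial_yG}{\max(1,a)}\qquad(y>0).
\end{equation}
To prove \eqref{transport}, we may assume that $\partial_yG>0$. Let $\bar\omega$ be the mean of $\omega$ for the weight
$$
f(\omega,y-2a\omega)=C\big(l_1^2-(\omega+a)^2\big)_+^\gamma\big(l_2^2-(\omega-a)^2\big)_+^\gamma,
$$
where $l_1=\sqrt{1+a^2+y}$ and $l_2=\sqrt{1+a^2-y}$. We must show that $0\leq2\bar\omega\leq y/\max(1,a)$. The lower bound holds because the weight at $\omega>0$ is at least the weight at $-\omega$.

For the upper bound we use an elementary fact. Suppose that $f_1\geq0$ is symmetric about $c_1$, and that $f_2\geq0$ is a nonincreasing function of $|\omega-c_2|$, with $c_2\leq c_1$. Then the mean of $\omega$ for the weight $f_1f_2$ is at most $c_1$, as one sees by reflecting about $c_1$. Applied to the factorization above, this gives $\bar\omega\leq a$. The weight is also a constant multiple of
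$$
\big[(l_1-a-\omega)_+(l_2-a+\omega)_+\big]^\gamma\;\big[(l_2+a-\omega)_+(l_1+a+\omega)_+\big]^\gamma .
$$
These two factors have centers $\pm(l_1-l_2)/2$, and therefore
$$
\bar\omega\leq\frac{l_1-l_2}2=\frac y{l_1+l_2}.
$$
Since the weight is not identically zero, $l_1+l_2>2a$. This settles the case $a\geq1$. If $a<1$ and $y\geq2a$, we use $\bar\omega\leq a\leq y/2$. If $a<1$ and $y<2a$, then $l_1l_2\geq1-a^2$, and hence $l_1+l_2\geq2$.
\end{proof}

The second lemma gives a condition for a quadric to enclose more than half of the sphere. Now $(\tau,\eta,z',z'')$ is uniformly distributed on the unit sphere of $\R\times\R\times\R^{m-1}\times\R^{m-1}$, and $W=|z'|^2-|z''|^2$.

\begin{lemma}\label{lem:quadric}
Let $m\geq4$, $A,b,c>0$, $0\leq\sigma\leq1$, and $Y(\tau)=1+2b\tau-c\tau^2$. Given $\delta\in(0,1)$, set
$$
k=\frac c{2b+2c\delta},\qquad d=\frac{Y(-\delta)}{2b+2c\delta},\qquad\bar A=A-\sigma\delta .
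$$
Assume that $d\geq0$, that $k(1+\delta)\leq1$, and that
\begin{equation}\label{cond}
(2m-5)\,\delta\geq k+\mu,\qquad\text{where }\ \mu:=\min\Big\{\frac\sigma{\max(1,\bar A)},\ \frac{\bar A^2}{4d}\Big\}
\end{equation}
and the second entry is omitted if $d=0$. Then, for every $h>0$,
$$
\Ex\,\sign\big(hY(\tau)+2(A+\sigma\tau)\eta+W\big)>0 .
$$
\end{lemma}

\begin{proof}
Let $R=\sqrt{1-\tau^2}$. Conditioning on $\tau$, we see that the mean is a positive multiple of
\begin{equation}\label{slices}
\int_{-1}^1R^{2m-3}\,G\Big(\frac{|A+\sigma\tau|}R,\frac{hY(\tau)}{R^2}\Big)\,d\tau .
\end{equation}
We have
\begin{equation}\label{Y}
Y(-\delta+s)=(2b+2c\delta)(d+s-ks^2).
\end{equation}
Thus $Y>0$ in $(-\delta,1)$, and the interval $(1-2\delta,1)$ contributes a positive amount to \eqref{slices}. We pair the remaining points as $\tau_\pm=-\delta\pm s$, with $0<s<1-\delta$. It suffices to show that each pair contributes a nonnegative amount.

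Denote by $R_\pm$, $Y_\pm$, $A_\pm$ the values of $R$, $Y$, $|A+\sigma\tau|$ at $\tau_\pm$. Since $Y_+>0$, we may assume that $Y_-<0$. With $w=\sqrt{1-\delta^2-s^2}$, we have $R_\pm^2=w^2\pm2\delta s$. Hence $\rho:=R_+/R_-$ satisfies
\begin{equation}\label{e1}
\log\rho=\artanh\frac{2\delta s}{w^2}\geq\frac{2\delta s}{w^2}.
\end{equation}
Next we use \eqref{Y}, together with $\artanh'\geq1$ and $\artanh r\leq r/(1-r^2)$ for $0\leq r<1$. We get
\begin{equation}\label{e2}
\log\frac{|Y_-|}{Y_+}=2\artanh\Big(ks-\frac ds\Big)\leq2\artanh(ks)-\frac{2d}s\leq\frac{2ks}{w^2}-\frac{2d}s .
\end{equation}

Now define
$$
\Lambda:=\Big(\int_{A_-}^{A_+}\frac{dr}{\max(R_+,r)}\Big)^+ .
$$
Since $A_\pm=|\bar A\pm\sigma s|$ and $R_+\geq w\geq w^2$, we have $\Lambda\leq2\sigma s/w^2$. If $\bar A\geq1$, we also have $\Lambda\leq2\artanh(\sigma s/\bar A)\leq2\sigma s/(\bar Aw^2)$. If $d>0$, we also have
$$
\Lambda\leq\frac{2|\bar A|}w\leq\frac{2d}s+\frac{\bar A^2}{4d}\,\frac{2s}{w^2}.
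$$
Altogether, $\Lambda\leq2d/s+2\mu s/w^2$. Adding \eqref{e2}, and using \eqref{cond} and \eqref{e1}, we obtain
\begin{equation}\label{e3}
\rho^{2m-5}\,e^{-\Lambda}\,Y_+\geq|Y_-| .
\end{equation}

By Lemma~\ref{lem:G}, passing from $A_+/R_+$ to $A_-/R_+$ and then to $A_-/R_-$,
\begin{align*}
G\Big(\frac{A_+}{R_+},\frac{hY_+}{R_+^2}\Big)&\geq G\Big(\frac{A_-}{R_-},\frac{hY_+e^{-\Lambda}}{R_+^2}\Big)\\
&\geq\min\Big\{1,\frac{Y_+e^{-\Lambda}}{\rho^2|Y_-|}\Big\}\,G\Big(\frac{A_-}{R_-},\frac{h|Y_-|}{R_-^2}\Big).
\end{align*}
The second inequality holds by concavity. By \eqref{e3}, the minimum is at least $\rho^{-(2m-3)}$. Hence the pair contributes a nonnegative amount to \eqref{slices}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:median}]
After rotating each factor, we may take $X=(a_1e_1,a_2e_1)$ with $a_1>a_2\geq0$. Write $Q=Q(X)$, $N=N(X)=t^2$ with $t>0$, $\lambda=\phi(X)$, and $S=S_\lambda$. Set
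$$
q=\frac QN,\quad p=\frac{2a_1a_2}N,\quad D=N+1+S,\quad\theta=1-\frac1D,\quad\xi=\frac DN,
$$
$$
\beta=\frac{\theta Q}D,\qquad c=\frac{4\theta N}{D-2t}.
$$
Then $p^2+q^2=1$, $\lambda=Q(D-1)$, $D\geq N+3$, $2/3\leq\theta<1$, and $D-2t=(t-1)^2+S$.

By the definition of $S_\lambda$, we have $Q(N+S)\leq3S^2/4$, with equality if $S>2$. Since $Q\leq N$, it follows that
\begin{equation}\label{S}
S\geq2Q,\qquad\text{and}\qquad S\leq2N\ \text{ if } S>2 .
\end{equation}
In particular $D\geq3Q$ and $D-2t\geq2Q$. We may thus define $\sigma>0$ by
\begin{equation}\label{sigma}
\sigma^2:=1-\frac{4\theta Q^2}{D(D-2t)}=1-\frac{cq^2}\xi\in\Big[\frac13,1\Big).
\end{equation}

\emph{Step 1: reduction to a quadric.}
Let $Z=((u,z'),(v,z''))$ be a unit vector. Put $L=a_1u+a_2v$ and $W=|z'|^2-|z''|^2$. Then $N(X+Z)+S=D+2L$ and $|L|\leq t$. With $\hat c:=4\beta/(D-2t)$,
$$
\frac\lambda{D+2L}=\frac\lambda D-\frac{2\lambda L}{D^2}+\frac{4\lambda L^2}{D^2(D+2L)}\leq\theta Q-2\beta L+\hat cL^2 .
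$$
By \eqref{phi}, we deduce that $\sign(\phi(X+Z)-\lambda)\geq\sign T$, where
$$
T:=\frac QD+2(1+\beta)a_1u-2(1-\beta)a_2v+u^2-v^2-\hat cL^2+W .
$$
Let $j=\sqrt{1+\sigma^2+2\sigma p}$, and make the orthogonal change of variables
$$
\tau=\frac{(\sigma a_1+a_2)u+(\sigma a_2+a_1)v}{tj},\qquad
\eta=\frac{(\sigma a_2+a_1)u-(\sigma a_1+a_2)v}{tj}.
$$
Since $\hat cQ=1-\sigma^2$, we have $u^2-v^2-\hat cL^2=2\sigma\tau\eta-\hat cN\tau^2$. Therefore
$$
T=\frac QD(1+2b\tau-c\tau^2)+2(A+\sigma\tau)\eta+W,
$$
with
$$
A=\frac{t(1+\sigma p+\beta q)}j,\qquad b=\frac{\sigma D+\theta N(\sigma+p)}{tj}.
$$
It remains to find $\delta$ satisfying the hypotheses of Lemma~\ref{lem:quadric}. Since $2m-5\geq11$, for \eqref{cond} it suffices to have
\begin{equation}\label{goal}
(k+\mu)/\delta\leq11 .
\end{equation}

\emph{Step 2: bounds for the coefficients.}
We will use the elementary inequalities
\begin{equation}\label{j}
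\sigma+p\leq1+\sigma p\leq j\leq\min\{3\sigma,\,2\sigma+p\},\qquad2\sigma^2\leq2\sigma(1+\sigma p)\leq j^2 .
\end{equation}
The upper bounds for $j$ follow from $\sigma^2\geq1/3$. They give
\begin{equation}\label{blow}
b\geq\frac{\sigma(D-N)+\theta N(2\sigma+p)}{tj}\geq\frac1t+\theta t>1 .
\end{equation}
Since $D\geq t^2+3$, the number $D-2t$ is at least each of $2N/3$, $(2\sqrt3-2)t$, and $D/3+N/6$. Thus
\begin{equation}\label{c}
c\leq6\theta,\qquad c\leq(1+\sqrt3)\theta t,\qquad c\leq\frac{12}{\xi+1/2}.
\end{equation}
Using the first bound for $t\geq2$ and the second for $t\leq2$, we get
$$
c\leq\theta(1+2t+2/t)\leq1+2b,\qquad\text{that is,}\qquad Y(1)\geq0 .
$$

Next, let $\kappa=\max\{1/2,\,1-c/\xi\}$. We claim that $\sigma^2\leq\kappa(1+\sigma p)$. If $\sigma\leq p$, this holds because $\sigma^2\leq(1+\sigma p)/2$. If $\sigma\geq p$, then \eqref{sigma} gives $\sigma^2\leq\kappa+(1-\kappa)p^2\leq\kappa(1+\sigma p)$. It follows that
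\begin{equation}\label{bA}
\frac{2\sigma b}A\leq\frac{2\xi\sigma^2}{1+\sigma p}+2\leq\max\{\xi,\,2\xi-2c\}+2 .
\end{equation}
Finally, if $S>2$, then \eqref{S} gives $N>1$ and $\xi\leq3+1/N<4$. Hence
\begin{equation}\label{xi}
\xi>4\quad\Longrightarrow\quad S=2,\quad D=N+3,\quad N<1 .
\end{equation}

\emph{Step 3: the choice of $\delta$.}
There are three cases. In the first two, $\delta$ is the positive root of $2b\delta+c\delta^2=1$. Then $d=0$, and $\delta<1/2$ by \eqref{blow}. From $Y(1)\geq0$ and \eqref{Y} we get $k(1+\delta)\leq1$. Moreover $c\delta=k(1+c\delta^2)\leq2k$. Thus, for every $\nu\in[0,1]$,
\begin{equation}\label{root}
\frac{k+\nu}\delta=c+2b\nu+c\delta(\nu-k)\leq c+2b\nu+\frac12\min\{1,c\}.
\end{equation}

\emph{Case 1: $\xi\leq4$.}
Let $\nu=\sigma/\max(1,A)$. Since $\max(1,A)\leq(1+\delta)\max(1,\bar A)$, we have $\mu\leq\nu+\delta$. By \eqref{root} and \eqref{bA},
$$
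\frac{k+\mu}\delta\leq c+\frac{2\sigma b}A+\frac32\leq\max\{c+\xi,\,2\xi-c\}+\frac72 .
$$
We have $c+\xi\leq15/2$. For $\xi\leq3/2$ this follows from $c\leq6$. For $3/2\leq\xi\leq4$ it follows from \eqref{c}, since the convex function $\xi+12/(\xi+1/2)$ takes the values $15/2$ and $20/3$ at the endpoints. Also $c\geq4\theta/\xi\geq2/3$, and hence $2\xi-c\leq22/3<15/2$. This proves \eqref{goal}.

\smallskip
\emph{Case 2: $\xi>4$ and $N\geq2/9$.}
By \eqref{xi}, we have $\sqrt2/3\leq t<1$, $\theta\leq3/4$, and $c\leq3t^2/2$. By \eqref{j}, $2b\leq\sqrt2D/t+2\theta t$. Since $\mu\leq1$, \eqref{root} with $\nu=1$ gives
$$
\frac{k+\mu}\delta\leq2b+\frac32c\leq\sqrt2\Big(t+\frac3t\Big)+\frac32t+\frac94t^2 .
$$
The right-hand side is convex in $t$. It is smaller than $10.88$ at $t=\sqrt2/3$ and smaller than $9.41$ at $t=1$. This proves \eqref{goal}.

\smallskip
\emph{Case 3: $\xi>4$ and $N<2/9$.}
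Now $D\leq29/9$, $\theta\leq0.7$, $\xi\geq14.5$, and $D-2t\geq9/4$. Therefore
$$
c\leq0.28,\qquad\sigma\geq\sqrt{1-c/\xi}\geq0.99,\qquad\beta\leq\theta/\xi\leq0.05 .
$$
By \eqref{j},
$$
2Ab\leq(1+\beta)(D+2\theta N)\leq3.71 .
$$
Here we choose $\delta=0.3/b$. By \eqref{blow}, $\delta^2\leq0.09N\leq0.02$, and hence $c\delta^2\leq0.0056$. It follows that
$$
\frac k\delta\leq\frac c{0.6}\leq0.47,\qquad
\frac d\delta=\frac{0.4-c\delta^2}{0.6+2c\delta^2}\geq0.645,\qquad
-1\leq\frac{\bar A}\delta=\frac{2Ab}{0.6}-\sigma\leq5.2 .
$$
In particular $d>0$ and $k(1+\delta)\leq1$. Finally,
$$
\frac{k+\mu}\delta\leq\frac k\delta+\frac{\bar A^2}{4d\delta}\leq0.47+\frac{5.2^2}{4\cdot0.645}<11 .
$$

In all three cases Lemma~\ref{lem:quadric} applies with $h=Q/D$. We conclude that $M[\phi](X)\geq\Ex\,\sign T>0$.
\end{proof}

\end{document}
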